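\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newcommand{\Pb}{\mathsf P}
\newcommand{\Eb}{\mathsf E}
\newcommand{\pr}[1]{\mathsf P\{#1\}}
\newcommand{\expect}[1]{\mathsf E\{#1\}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent{\sc Proof of #1.}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{\centering\Large\rm First-passage times of L\'evy processes and random walks without regularity conditions}

\begin{abstract}
Let $\tau_x$ be the time at which a L\'evy process or a random walk $X_t$, drifting to $-\infty$, first goes below $-x$. Denisov and Shneer proved that $\pr{\tau_x>t}\sim V(x)\pr{X_t\ge0}/t$ under a subexponentiality condition and a ratio condition. We determine what happens without them. For light tails the formula always holds, with an explicit periodic factor in the lattice case. For heavy tails with finite mean it can fail, but by a factor of at most $e=2.718\ldots$, and this constant is attained. In that case we give another formula, which is always asymptotically exact, and we prove the original one for all strongly subexponential laws. If the mean does not exist, the error factor can be unbounded. The results apply to the busy period of an M/G/1 queue.\\
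{\it Keywords:} L\'evy processes, random walks, first-passage times, ratio limit theorems, exchangeability, subexponential distributions, busy period.\\
{\it AMS Subject Classification.} Primary: 60G50, 60G51; secondary: 60F10, 60K25.
\end{abstract}

\section*{Introduction}

Let $\{X_t\}$ be a real L\'evy process or a random walk, with $X_0=0$. At integer times we write $S_n=X_n=\xi_1+\dots+\xi_n$, and $F$ is the law of $\xi_1$. For a random walk all times are integers, and $\int_s^t$ stands for the sum over $[s,t)$. Put
\[
\tau_x=\inf\{t\ge0:X_t<-x\},\qquad p(t)=\pr{X_t\ge0},\qquad r_n=\frac{p(n)}n .
\]
The level $x>0$ is fixed; for a random walk we also allow $x=0$. Our standing assumptions are that $X_t\to-\infty$ a.s.\ and that $\pr{X_1>0}>0$. It is classical that $\int_1^\infty p(t)\,dt/t$, $\sum r_n$ and $\Eb\tau_x$ are then finite \cite{Bertoin,Feller}. This paper is about the relation
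\begin{equation}\label{DS}
\pr{\tau_x>t}\sim V(x)\,\frac{p(t)}t,\qquad t\to\infty .
\end{equation}

For random walks, Embrechts and Hawkes \cite{EH} obtained \eqref{DS} at $x=0$ when the sequence $r_n$ is subexponential. Positive $x$ was treated for particular classes of $F$ by Doney \cite{Doney}, Bertoin and Doney \cite{BD}, Borovkov \cite{Borovkov} and Mogul'skii \cite{Mog}. Light-tailed L\'evy processes were studied by Kyprianou and Palmowski \cite{KP}.

The most general result we know is that of Denisov and Shneer \cite{DS}. They proved \eqref{DS} in both time settings, assuming that for some $\alpha,\gamma\ge0$
\begin{equation}\label{hyp}
\frac{r_{n-1}}{r_n}\to e^\gamma,\qquad
\frac{p(n)}{\pr{S_n\ge y}}\to e^{\alpha y}\ \ (y\in\mathbb R),\qquad
\sum_{k=1}^{n-1}\frac{r_kr_{n-k}}{r_n}\to2\sum_{k\ge1}e^{\gamma k}r_k<\infty .
\end{equation}
They checked \eqref{hyp} for four classes of distributions for which the exact large deviation asymptotics of $p(n)$ are known. Later work has given local versions under assumptions of regular variation type: see \cite{DVW} for walks, and \cite{Xu} and the recent papers \cite{CWX,WX} for L\'evy processes.

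Here we make no regularity assumption. Theorem \ref{light} proves \eqref{DS} for every non-lattice process with an exponential moment, and gives the lattice version. Theorem \ref{heavy} covers every heavy-tailed process with finite mean $-a$. In the non-lattice case it reads
\[
\pr{\tau_x>t}\sim a\,\Eb\tau_x\int_t^\infty\frac{\pr{0\le X_s<1}}{s}\,ds,
\qquad
1-o(1)\le\frac{t\,\pr{\tau_x>t}}{\Eb\tau_x\;p(t)}\le e+o(1).
\]
Both constants are best possible, so \eqref{DS} is false in general. Theorem \ref{general} deals with heavy tails when the mean need not be finite.

We never compute $p(t)$. Instead we condition on the unordered collection of increments and estimate sums sampled from it without replacement. Several ingredients are classical. Lemmas \ref{sym} and \ref{ratio} follow the ratio limit theorems of Chung and Erd\H os \cite{CE}, Neveu \cite{Neveu} and Stone \cite{Stone}; we prove them in the form we need. Lemma \ref{anti} rests on Erd\H os's solution of the Littlewood--Offord problem \cite{Erdos}. We also use the cycle lemma and Spitzer's identity \cite{Spitzer}, the latter in a recursive form used for regularly varying tails in \cite{Xu,CWX}. The main new steps are Lemmas \ref{conv} and \ref{bounded} and the proof of Theorem \ref{heavy}.

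One application is to the M/G/1 queue with arrival rate $\lambda$, service times $B_i$ and load $\rho=\lambda\Eb B_1<1$. If $N(t)$ counts the arrivals and
\begin{equation}\label{queue}
X_t=\sum_{i\le N(t)}B_i-t,
\end{equation}
then $\tau_x$ is the busy period $bp(x)$ started by an amount $x$ of work. Busy period tails were found for regularly varying service times and their extensions in \cite{MT,Zwart}, for classes of tails heavier than $e^{-\sqrt t}$ in \cite{BDK,JM}, and for smooth Weibull-type tails and two light-tailed classes in \cite{DS}. Our theorems allow an arbitrary service time distribution.

Section \ref{sec1} states the three main theorems. Section \ref{sec2} specialises them to four classes of distributions, two of which provide the examples showing sharpness. The main theorems are proved in Appendix A, and the classical facts we rely on are stated in Appendix B.

\section{Main results}\label{sec1}

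We need two definitions. Let $m(v)=\Eb e^{vX_1}\in(0,\infty]$ and $D_t=-\inf_{s\le t}X_s$.

\begin{defn}
Let $\alpha$ be the point at which $m$ attains its minimum over $[0,\infty)$, and put $e^{-\gamma}=m(\alpha)$. The process is \emph{light-tailed} if $\alpha>0$ and \emph{heavy-tailed} if $\alpha=0$.
\end{defn}

The minimum exists and is unique, because $m$ is lower semicontinuous, is strictly convex where finite, and tends to $\infty$. Since $X_t\to-\infty$, we have $\alpha>0$ exactly when $m(v)<\infty$ for some $v>0$.

\begin{defn}
The process is \emph{lattice} if $X_1\in b+h\mathbb Z$ a.s.\ for some $b$ and $h>0$. We then take $h$ maximal and choose $b$ so that $X_t\in\mathbb L_t=bt+h\mathbb Z$ for all $t$. For a non-lattice process we put $\mathbb L_t=\mathbb R$ and $h=1$. In both cases
\[
\langle y\rangle_t=\min\{z\in\mathbb L_t:z\ge y\},\qquad u(t)=h^{-1}\pr{0\le X_t<h}.
\]
\end{defn}

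\begin{thm}\label{light}
Let $X_t$ be light-tailed. If it is non-lattice, then \eqref{DS} holds with
\[
V(x)=\int_0^\infty e^{\gamma s}\,\expect{e^{\alpha(x-D_s)};D_s\le x}\,ds\in(0,\infty).
\]
If it is lattice, then $\pr{D_t\le x}\sim V(x,t)\,p(t)/t$, where
\[
V(x,t)=\int_0^\infty e^{\gamma s}\,\expect{e^{\alpha(\langle0\rangle_t-\langle D_s-x\rangle_{t-s})};D_s\le x}\,ds
\]
depends on $t$ only through $bt$ modulo $h$, and lies between $e^{-\alpha h}V(x)$ and $e^{\alpha h}V(x)$.
\end{thm}

For a random walk, $\{D_t\le x\}=\{\tau_x>t\}$. For a L\'evy process the two events can differ only when $\tau_x=t$.

In the heavy-tailed case $V(x)=\Eb\tau_x$, and we measure the error in \eqref{DS} by
\[
R_x(t)=\frac{t\,\pr{\tau_x>t}}{\Eb\tau_x\;p(t)} .
\]
Let $J_n=\#\{i\le n:\xi_i>S_n\}$. On $\{S_n\ge0\}$, this counts the increments whose removal would make the sum negative.

\begin{thm}\label{heavy}
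Let $X_t$ be heavy-tailed with $\Eb X_1=-a\in(-\infty,0)$. Then
\begin{equation}\label{exact}
\pr{\tau_x>t}\sim\Eb\tau_x\;Q(t),\qquad\text{where}\quad Q(t)=a\int_t^\infty\frac{u(s)}s\,ds,
\end{equation}
and
\begin{equation}\label{ebound}
1\le\liminf_{t\to\infty}R_x(t)\le\limsup_{t\to\infty}R_x(t)\le e .
\end{equation}
The upper bound can be replaced by $e^\beta$ for any $\beta\in[0,1]$ such that
\begin{equation}\label{beta}
\pr{(J_n-1)S_n>(\beta+\eps)an\mid S_n\ge0}\to0\quad\text{for all }\eps>0 .
\end{equation}
\end{thm}

For processes without negative jumps, \eqref{exact} is an asymptotic form of Kendall's identity. The theorem places no restriction on the negative jumps beyond the finite mean.

\begin{thm}\label{general}
Let $X_t$ be heavy-tailed.
\begin{itemize}
\item[\rm(i)] For fixed $s$ and $y$ we have $p(t-s)\sim p(t)\sim\pr{X_t\ge y}$. Moreover, $\liminf R_x(t)\ge1$.
\item[\rm(ii)] $R_x(t)\to1$ if and only if $\sum_{k=1}^{n-1}r_kr_{n-k}\sim2r_n\sum_{k\ge1}r_k$.
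\item[\rm(iii)] If $\Eb X_1^+<\infty$, then $\limsup R_x(t)<\infty$.
\end{itemize}
\end{thm}

\begin{rem}
For heavy tails, then, the first two conditions in \eqref{hyp} always hold and the third is necessary. Given (i), the ``if'' part of (ii) is the theorem of \cite{DS}, and the case $x=0$ of (ii) is essentially in \cite{EH}.
\end{rem}

\begin{rem}
Theorems \ref{light} and \ref{general} show that $\pr{\tau_x>t}$ has the exact order $p(t)/t$ whenever $\Eb X_1$ exists in $[-\infty,0)$. Theorem \ref{nomean} shows that this can fail when the mean does not exist. We do not know whether the constant in (iii) can still be taken to be $e$ when $\Eb X_1=-\infty$.
\end{rem}

\section{Explicit results}\label{sec2}

We first show that \eqref{DS} holds for strongly subexponential distributions. We then give a distribution for which the bound $e$ is attained, and one without a mean for which $R_x$ is unbounded. The last subsection treats light tails. Throughout the paper, $C$ and $c$ are positive constants that may change from line to line.

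\subsection{Heavy-tailed distributions I: the class $\mathcal S^*$}

Following Kl\"uppelberg \cite{Kl}, we write $F\in\mathcal S^*$ if $\overline F(y)=\pr{\xi_1>y}$ is positive for all $y$, $\Eb\xi_1^+<\infty$, and
\[
\int_0^y\overline F(z)\overline F(y-z)\,dz\sim2\,\Eb\xi_1^+\;\overline F(y),\qquad y\to\infty .
\]
These laws are subexponential, and so heavy-tailed. The class contains the regularly varying laws with finite mean, the lognormal laws and all heavy-tailed Weibull laws.

\begin{thm}\label{sstar}
If $F\in\mathcal S^*$ and $\Eb X_1\in(-\infty,0)$, then $\pr{\tau_x>t}\sim\Eb\tau_x\;p(t)/t$.
\end{thm}

Unlike the explicit results of \cite{DS}, this needs no higher moments, no smoothness, and no distinction between tails heavier and lighter than $e^{-\sqrt y}$.

\pf{Theorem \ref{sstar}} We verify \eqref{beta} with $\beta=0$. For $w>0$ let $\psi(w)=\expect{(\xi_1+\xi_2-w)^+;\xi_1<w,\xi_2<w}$. Then $\psi(w)\le w$, and
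\begin{align*}
\psi(w)&=\int_0^w\pr{y<\xi_1<w}\,\pr{w-y<\xi_2<w}\,dy\\
&\le\int_0^w\overline F(y)\overline F(w-y)\,dy-2\overline F(w)\int_0^w\overline F(y)\,dy+w\overline F(w)^2=o(\overline F(w)).
\end{align*}
Put $W=-S_{n-2}$. If $\xi_{n-1}$ and $\xi_n$ both exceed $S_n\ge0$, then both are less than $W$, and so is $S_n$. Hence for every $\eps>0$ there is $w_0$ such that
\begin{align*}
n^{-2}\expect{J_n(J_n-1)S_n^2;S_n\ge0}&\le\expect{W\psi(W);W>0}\\
&\le\eps\,\expect{W\overline F(W);W>0}+w_0^2\,\pr{0<W\le w_0}.
\end{align*}
The last probability is $o(p(n))$ by Theorem \ref{general}(i). By symmetry,
\begin{align*}
\expect{W\overline F(W);W>0}&=\expect{(\xi_{n-1}-S_{n-1})^+;S_{n-1}>0}\\
&=\frac1{n-1}\,\Eb\Big\{\sum_{i<n}(\xi_i-S_{n-1})^+;S_{n-1}>0\Big\}.
\end{align*}
If the last sum is not zero, it is at most $\sum_{i<n}\xi_i\ind\{\xi_i>S_{n-1}\}-S_{n-1}\le\sum_{i<n}\xi_i^-$. So the expression is at most $\expect{\xi_{n-1}^-;S_{n-1}>0}\le\Eb\xi_1^-\,p(n-2)$. Since $p(n-2)\sim p(n)$, the second moment of $(J_n-1)^+S_n/n$ given $S_n\ge0$ tends to zero. \qed

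\begin{cor}
In the M/G/1 queue with heavy-tailed $B_1$, and with $X_t$ given by \eqref{queue},
\[
\pr{bp(x)>t}\sim x\int_t^\infty\frac{u(s)}s\,ds .
\]
If the law of $B_1$ is in $\mathcal S^*$, this is equivalent to $xp(t)/((1-\rho)t)$.
\end{cor}

\pf{the corollary} Here $a=1-\rho$, and $\Eb\tau_x=x/a$ by Wald's identity. Apply \eqref{exact}. In the second case $\overline F(y)\sim\lambda\pr{B_1>y}$ by \cite{EGV}. The class $\mathcal S^*$ is closed under such equivalence \cite{Kl}, so Theorem \ref{sstar} applies. \qed

\subsection{Heavy-tailed distributions II: the constant $e$ is attained}

\begin{thm}\label{sharp}
There is a process of the form \eqref{queue}, with all moments of $B_1$ finite, for which $\limsup R_x(t)=e$ for every $x>0$. The same is true of the random walk $\{S_n\}$.
\end{thm}

\pf{Theorem \ref{sharp}} Let $z_1=16$ and $z_{i+1}=2^{z_i}$. Let $X_t$ have drift $-1$ and jumps of size $z_i$ at rate $\lambda_i=e^{-\sqrt{z_i}}$. It is heavy-tailed, has all moments, and $a=1-\sum z_i\lambda_i>0$.

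Fix an integer $j\ge2$ and $v\in(j-1,j)$. Let $t=vz_i/a$ with $i\to\infty$. Let $Y_t$ be the part of $X_t$ made up of the drift and the jumps smaller than $z_i$. These jumps are at most $\log_2z_i$, and $Y_t$ has mean $-vz_i+o(z_i)$ and variance $O(z_i)$. Bernstein's inequality gives, for each $\eps>0$,
\[
\pr{|Y_t+vz_i|>\eps z_i}\le2e^{-cz_i/\log z_i}=o(\lambda_i^j).
\]
The probability of a jump larger than $z_i$ before time $t$ is also $o(\lambda_i^j)$. For small $\eps$, outside these two events, $X_t\ge0$ exactly when there are at least $j$ jumps of size $z_i$. Therefore $p(t)\sim(t\lambda_i)^j/j!$.

Now take $v<v'<j$ and $t'=v'z_i/a$. Since $\pr{\tau_x>t}\ge\pr{\tau_x>t'}$, Theorem \ref{general}(i) gives
\[
R_x(t)\ge R_x(t')\,\frac{p(t')/t'}{p(t)/t}\ge(1+o(1))\Big(\frac{v'}v\Big)^{j-1}.
\]
Let $v\downarrow j-1$, $v'\uparrow j$, and then $j\to\infty$. This gives $\limsup R_x(t)\ge e$, and \eqref{ebound} gives equality. The argument applies to $\{S_n\}$ with $t$ and $t'$ rounded to integers. \qed

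\subsection{Heavy-tailed distributions III: no mean}

\begin{thm}\label{nomean}
There is a random walk drifting to $-\infty$ for which $\limsup R_x(n)=\infty$ for every $x\ge0$.
\end{thm}

\pf{Theorem \ref{nomean}} Start from $y_0=1$ and $\lambda_1=1/4$, and define for $i\ge1$
\[
n_i=\lceil i2^i/\lambda_i\rceil,\quad z_i=n_iy_{i-1},\quad y_i=n_iz_i,\quad\lambda_{i+1}=\frac{(1-\lambda_i)^{n_i}}{8n_i}.
\]
Let $\pr{\xi_1=z_i}=2^{-i}\lambda_i$ and $\pr{\xi_1=-y_i}=\lambda_i$, and put the remaining mass at $0$. Then $\Eb\xi_1^+=\infty$. Since $\int_0^{z_i}\pr{\xi_1<-y}\,dy\ge\lambda_iz_i$, the integral in Theorem \ref{erickson} is at most $\sum2^{-i}$. Thus $S_n\to-\infty$.

Let $n=n_i$, and note that $\sum_{l>i}\lambda_l\le2\lambda_{i+1}$. The walk stays non-negative up to time $n$ if $\xi_1=z_i$ and none of the next $n-1$ steps is below $-y_{i-1}$. Hence
\[
\pr{\tau_x>n}\ge2^{-i}\lambda_i(1-\lambda_i-2\lambda_{i+1})^n\ge2^{-i-1}\lambda_i(1-\lambda_i)^n .
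\]
If $S_n\ge0$, then either no step equals $-y_i$ or some step exceeds $z_i$. So $p(n)\le(1-\lambda_i)^n+2n\lambda_{i+1}\le2(1-\lambda_i)^n$. It follows that $n\pr{\tau_x>n}/p(n)\ge i/4$. \qed

\subsection{Light-tailed distributions}

Theorem \ref{light} makes no distinction between Cram\'er's case, the intermediate case of \cite{BD,DS}, and the boundary case $m'(\alpha)=0$, $m''(\alpha)=\infty$. Its proof also gives the conditional limit law, which was obtained under further assumptions in \cite{Iglehart,KP}.

\begin{cor}\label{yaglom}
For every non-lattice light-tailed process, the law of $X_t$ given $\tau_x>t$ converges weakly to a probability law. In the M/G/1 queue, if $B_1$ has an exponential moment and is not concentrated on any $h\mathbb Z$, then
\[
\pr{bp(x)>t}\sim\frac\alpha\gamma\,xe^{\alpha x}\,\frac{p(t)}t .
\]
\end{cor}

\pf{Corollary \ref{yaglom}} Let $\Pb^*$ be the measure defined in \eqref{esscher}. By Lemma \ref{local} applied under $\Pb^*$, for $v\ge0$,
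\[
\expect{e^{-vX_t}\mid D_t\le x}\to\frac{\alpha W^*_{\alpha+v}}{(\alpha+v)W^*_\alpha},\qquad
W^*_\theta=\int_0^\infty\Eb^*\{e^{\theta(x-D_s-X_s)};D_s\le x\}\,ds .
\]
The limit is continuous at $v=0$, and $\pr{\tau_x>t}\sim\pr{D_t\le x}$. This proves the first claim.

For the queue we compute $V$ as in \cite{DS}. Since $\Eb^*X_1\le0$, we have $\Eb e^{\gamma\tau_y}=e^{\alpha y}\Pb^*\{\tau_y<\infty\}=e^{\alpha y}$. Hence $\int_0^\infty e^{\gamma s}\pr{D_s\le y}\,ds=(e^{\alpha y}-1)/\gamma$, and $V(x)=\int_0^xe^{\alpha(x-y)}(\alpha/\gamma)e^{\alpha y}\,dy$. \qed

\appendix
\section{Proofs of Theorems \ref{light}, \ref{heavy} and \ref{general}}

We write $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$, and $\widetilde X$ for an independent copy of $X$. The symbols $\Pb_n^\circ$ and $\Eb_n^\circ$ denote conditioning on the unordered collection $\xi_1,\dots,\xi_n$. Under $\Pb^\circ_n$ the order of these increments is uniformly random.

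We work with $q_x(t)=\pr{D_t\le x}$. For a L\'evy process and $\eps>0$,
\begin{equation}\label{sandwich}
q_x(t+\eps)\le\pr{\tau_x>t}\le q_x(t).
\end{equation}

\subsection{Two lemmas on exchangeable increments}

\begin{lem}\label{sym}
Let $s>0$, $\pr{X_s\in B}>0$ and $\eps>0$. There is $c>0$ such that, for all large $t$ and all measurable $\phi$ with $|\phi|\le1$,
\[
\big|\expect{\phi(X_t)\mid X_s\in B}-\Eb\phi(X_t)\big|\le\eps\,\Eb|\phi(X_t)|+e^{-ct}.
\]
\end{lem}

\pf{Lemma \ref{sym}} Let $f$ be the fraction of the increments $X_{is}-X_{(i-1)s}$, $i\le t/s$, that lie in $B$. By symmetry, $\expect{\phi(X_t);X_s\in B}=\expect{\phi(X_t)f}$. By Hoeffding's inequality, $|f/\pr{X_s\in B}-1|\le\eps$ outside an event of exponentially small probability. \qed

\begin{lem}\label{anti}
Suppose that a list of $n$ real numbers contains $J\ge1$ disjoint pairs whose two members differ by more than $d\ge0$. Let $\Sigma$ be the sum of $k$ entries sampled without replacement, where $1\le k\le n/2$. Then, with an absolute constant $C$,
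\[
\sup_y\pr{y\le\Sigma\le y+d}\le C\sqrt{n/(kJ)} .
\]
\end{lem}

\pf{Lemma \ref{anti}} We may assume that $n\ge4$ and $kJ\ge n$. Call a pair split if exactly one of its members is sampled, and let $M$ be the number of split pairs. A given pair is split with probability $\varpi=2k(n-k)/(n(n-1))\ge k/n$. Two given pairs are both split with probability
\[
\varpi^2\,\frac{(k-1)(n-k-1)}{k(n-k)}\cdot\frac{n(n-1)}{(n-2)(n-3)}\le\varpi^2\Big(1+\frac2{n(n-3)}\Big).
\]
As $\Eb M\le n/2$, we get $\operatorname{Var}M\le2\Eb M$. Hence $\pr{M<\Eb M/2}\le8/\Eb M$.

Condition on the set of split pairs and on the part of the sample outside them. The $2^M$ remaining choices are equally likely. Identify each choice with the set of pairs in which the larger member is taken. The choices with $\Sigma\in[y,y+d]$ form an antichain. By Sperner's theorem their proportion is at most $\binom M{\lfloor M/2\rfloor}2^{-M}\le(M+1)^{-1/2}$. It remains to use $\Eb M\ge kJ/n$. \qed

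\medskip
We also record an elementary fact. If $f(n)>0$ and $c_n=f(n)/n$, then
\begin{equation}\label{half}
\sum_{k=1}^{n-1}c_kc_{n-k}\le\frac4n\sum_{k\le n/2}\frac{f(k)f(n-k)}k .
\end{equation}
If the left-hand side is at most $Cc_n$ for all $n$, then the $j$-fold convolution of $(c_n)$ is at most $C^{j-1}c_n$. Consequently, for every $v>0$,
\begin{equation}\label{expb}
\text{the coefficient of $z^n$ in }\exp\Big\{v\sum_{k\ge1}c_kz^k\Big\}\text{ is }O(c_n).
\end{equation}

\subsection{Local estimates}

In this subsection the standing assumptions are replaced by
\begin{equation}\label{crit}
\pr{X_1>0}\,\pr{X_1<0}>0\qquad\text{and}\qquad m(v)\ge1\ \text{ for all }v\in\mathbb R .
\end{equation}
For $\theta>0$ let $\pi(t)=\pi_\theta(t)=\Eb e^{-\theta|X_t|}$. Put $c_\theta=1/\theta$ in the non-lattice case and $c_\theta=h/(1-e^{-\theta h})$ in the lattice case.

\begin{lem}\label{ratio}
Assume \eqref{crit} and fix $\theta>0$.
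\begin{itemize}
\item[\rm(a)] $\pi(t)=e^{-o(t)}$, and $\pi(t+s)\asymp\pi(t)$ uniformly in $t\ge0$ and bounded $s\ge0$.
\item[\rm(b)] $u(t)\asymp\pi(t)$ for large $t$. For fixed $s$ and $j\in\mathbb N$ we have $u(t-s)\sim u(t)$ and $\pr{0\le X_t<jh}\sim jh\,u(t)$.
\item[\rm(c)] $\expect{e^{-\theta X_t};X_t\ge y}\sim c_\theta e^{-\theta\langle y\rangle_t}u(t)$, uniformly for bounded $y$.
\end{itemize}
\end{lem}

\pf{Lemma \ref{ratio}} The function $\pi$ is positive and continuous, and $\pi(t+s)\ge\pi(t)\pi(s)$.

Let $m_M(v)=\expect{e^{v\xi_1};|\xi_1|\le M}$. For large $M$ this tends to $\infty$ as $|v|\to\infty$, and so has a minimum point $v_M$. Given $\eps>0$, the compact sets $\{m_M\le1-\eps\}$ decrease in $M$. By \eqref{crit} their intersection is empty, so $m_M(v_M)>1-\eps$ for some $M$. Let $\widehat\Eb$ refer to the walk with step law proportional to $e^{v_My}\ind\{|y|\le M\}F(dy)$. Its steps are bounded and centred, so Jensen's inequality gives
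\[
\pi(n)\ge(1-\eps)^n\,\widehat\Eb e^{-(\theta+|v_M|)|S_n|}\ge(1-\eps)^ne^{-C\sqrt n}.
\]
Thus $\pi(t)=e^{-o(t)}$.

Let $\Phi$ consist of the continuous functions with compact support and the translates of $e^{-\theta|z|}$. This class is translation invariant. For $\phi\in\Phi$ the function $e^{\theta|z|}\phi(z)$ is bounded, and $\sup_ze^{\theta|z|}|\phi(z+y)-\phi(z)|\to0$ as $y\to0$. Apply Lemma \ref{sym} with $B$ a small neighbourhood of a point $y$ in the support of $X_s$. Since $\pi(t-s)\le\pi(t)/\pi(s)$ and $e^{-ct}=o(\pi(t))$, we obtain
\begin{equation}\label{shift}
\Eb\phi(X_{t-s}+y)=\Eb\phi(X_t)+o(\pi(t)),\qquad\phi\in\Phi .
\end{equation}
The choice $s=1$, $\phi(z)=e^{-\theta|z|}$ gives $\pi(t)\le C\pi(t-1)$. Together with supermultiplicativity, this completes (a).

Consider the set of $y$ such that $\Eb\phi(X_t+y)=\Eb\phi(X_t)+o(\pi(t))$ for all $\phi\in\Phi$. It is a closed group. By \eqref{shift} and (a), it contains all differences of points in the support of $X_1$. So it contains $\mathbb L_0$. In particular, for positive $y\in\mathbb L_0$,
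\begin{equation}\label{tight}
\expect{e^{-\theta|X_t|};|X_t|>y}\le e^{-\theta y}\,\Eb\{e^{-\theta|X_t-y|}+e^{-\theta|X_t+y|}\}\sim2e^{-\theta y}\pi(t).
\end{equation}
The measures $\pr{X_t\in\cdot\,}/\pi(t)$ are bounded on compact sets. Hence every sequence of times tending to $\infty$ has a subsequence along which they converge vaguely to some $\mu$. The measure $\mu$ is invariant under $\mathbb L_0$, and \eqref{tight} gives $\int e^{-\theta|z|}\mu(dz)=1$.

In the non-lattice case, $\mu$ is therefore $\theta/2$ times Lebesgue measure. In the lattice case we pass to a further subsequence along which $bt$ converges modulo $h$. Then $\mu$ is a multiple of counting measure on one coset of $h\mathbb Z$, and the multiple lies between two positive constants depending only on $\theta h$.

It follows that $u(t)\asymp\pi(t)$ for large $t$. It also follows that, on bounded sets, $\pr{X_t\in\cdot\,}/u(t)$ approaches Lebesgue measure in the non-lattice case, and gives mass $h+o(1)$ to each point of $\mathbb L_t$ in the lattice case. With \eqref{tight}, this proves (c) and the last claim of (b).

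Finally, for $\phi(z)=(1-|z|/h)^+$ we now have $\Eb\phi(X_t+y)\sim hu(t)$ for every $y$. So \eqref{shift} gives $u(t-s)\sim u(t)$. \qed

\begin{lem}\label{conv}
Under \eqref{crit}, $\pi(s)\pi(t-s)\le C(1+s)^{-1/2}\pi(t)$ for $0\le s\le t/2$.
\end{lem}

\pf{Lemma \ref{conv}} By Lemma \ref{ratio}(a), it suffices to treat integers $s=k\ge1$ and $t=n$. Since $|S_k|+|S_n-S_k|\ge(|S_n|+|S_k|)/2$,
\[
\pi_\theta(k)\pi_\theta(n-k)\le\Eb\big\{e^{-\theta|S_n|/2}\;\Eb_n^\circ e^{-\theta|S_k|/2}\big\}.
\]
Choose $d>0$ with $\pr{\xi_1\ge d}>0$. Outside an event of probability at most $Ce^{-cn}$, at least $cn$ increments are negative and at least $cn$ are $\ge d$. Lemma \ref{anti} then gives $\Eb^\circ_ne^{-\theta|S_k|/2}\le Ck^{-1/2}$. The right-hand side above is therefore at most $Ck^{-1/2}\pi_{\theta/2}(n)+Ce^{-cn}$. By Lemma \ref{ratio}, $\pi_{\theta/2}(n)\asymp\pi_\theta(n)=e^{-o(n)}$. \qed

\begin{lem}\label{local}
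Assume \eqref{crit}, and let $H_\theta(t)=\expect{e^{-\theta X_t};D_t\le x}$. Then $0<\int_0^\infty H_\theta(s)\,ds<\infty$, and
\begin{gather*}
H_\theta(t)\sim c_\theta W_\theta(t)\,\frac{u(t)}t,\qquad\text{where}\\
W_\theta(t)=\int_0^\infty\expect{e^{-\theta X_s-\theta\langle D_s-x\rangle_{t-s}};D_s\le x}\,ds .
\end{gather*}
Moreover, $e^{-\theta h}\int_0^\infty H_\theta\le W_\theta(t)\le e^{\theta x}\int_0^\infty H_\theta$.
\end{lem}

\pf{Lemma \ref{local}} Let $g(t)=\Eb e^{-\theta(X_t+2D_t)}$, so that $H_\theta\le e^{2\theta x}g$. For a random walk, \eqref{spitzer} says that $g(n)$ is the coefficient of $z^n$ in $\exp\sum z^k\pi(k)/k$. By Lemma \ref{conv}, \eqref{half} and \eqref{expb}, we get $g(n)\le C\pi(n)/n$.

For a L\'evy process the same bound holds, because $D_n\ge-\min_{k\le n}S_k$. It extends to real times, since $g$ is positive and continuous and $g(t+s)\ge g(t)g(s)$. Thus
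\begin{equation}\label{apriori}
H_\theta(t)\le C\pi(t)/(1+t).
\end{equation}
Lemma \ref{conv} with $t=2s$ gives $\pi(s)\le Cs^{-1/4}$, so $H_\theta$ is integrable. It is positive for small times. The bounds on $W_\theta$ hold because $-x\le\langle D_s-x\rangle_{t-s}\le h$ when $D_s\le x$.

By \eqref{recursion},
\[
tH_\theta(t)=\int_0^t\expect{e^{-\theta X_s}e^{-\theta\widetilde X_{t-s}};D_s\le x,\ \widetilde X_{t-s}\ge D_s-x}\,ds .
\]
The integrand is at most $e^{2\theta x}H_\theta(s)\pi(t-s)$. By \eqref{apriori} and Lemma \ref{conv}, for $t\ge2A\ge2$ the range $s\ge A$ contributes at most
\[
C\pi(t)\int_A^t\frac{ds}{s\sqrt{1+\min(s,t-s)}}\le CA^{-1/2}\pi(t).
\]
On the range $s<A$, divide by $u(t)$ and apply Lemma \ref{ratio}(b), (c) and bounded convergence. Then let $A\to\infty$. \qed

\subsection{The light-tailed case}

We return to the standing assumptions. For $v<0$ we have $m(v)\ge1$, since otherwise $\Eb e^{vS_n}\to0$, which contradicts $S_n\to-\infty$. So $\alpha$ minimises $m$ over all of $\mathbb R$. Define $\Pb^*$ by
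\begin{equation}\label{esscher}
d\Pb^*=e^{\alpha X_t+\gamma t}\,d\Pb\quad\text{on }\sigma(X_s,s\le t).
\end{equation}
Under $\Pb^*$, $X$ is again a L\'evy process or a random walk. It has the same sets $\mathbb L_t$ and satisfies \eqref{crit}. Quantities computed under $\Pb^*$ carry a star.

\pf{Theorem \ref{light}} Lemmas \ref{ratio}(c) and \ref{local}, with $\theta=\alpha$, give
\begin{align*}
p(t)&=e^{-\gamma t}\,\Eb^*\{e^{-\alpha X_t};X_t\ge0\}\sim c_\alpha e^{-\gamma t}e^{-\alpha\langle0\rangle_t}u^*(t),\\
q_x(t)&=e^{-\gamma t}H^*_\alpha(t)\sim c_\alpha e^{-\gamma t}W_\alpha^*(t)\,u^*(t)/t .
\end{align*}
Undoing the change of measure shows that $e^{\alpha\langle0\rangle_t}W^*_\alpha(t)=V(x,t)$. In the non-lattice case this equals $V(x)$. In that case we also have $q_x(t+\eps)\sim e^{-\gamma\eps}q_x(t)$, so \eqref{sandwich} gives \eqref{DS}. \qed

\subsection{The heavy-tailed case}

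From now on $\alpha=0$, so \eqref{crit} holds under $\Pb$. Lemma \ref{ratio} gives $p(t)\ge jh\,u(t)(1+o(1))$ for every $j$. Hence
\begin{equation}\label{small}
p(t)=e^{-o(t)}\qquad\text{and}\qquad\pi_\theta(t)=o(p(t)).
\end{equation}

\begin{lem}\label{bounded}
If $\alpha=0$ and $\Eb\xi_1^+<\infty$, then $\sum_{k=1}^{n-1}r_kr_{n-k}\le Cr_n$.
\end{lem}

\pf{Lemma \ref{bounded}} We have $p(k)p(n-k)=\pr{0\le S_k\le S_n}$. By \eqref{half}, it is enough to show that
\begin{equation}\label{goal}
\expect{\Sigma_n;S_n\ge0}\le Cp(n),\qquad\text{where}\quad\Sigma_n=\sum_{k\le n/2}\frac1k\,\Pb^\circ_n\{0\le S_k\le S_n\}.
\end{equation}
Let $\xi_i^L=\max(\xi_i,-L)\ind\{\xi_i\le L\}$. Since $\Eb\xi_1\in[-\infty,0)$, we can choose $\eps\in(0,1)$ and then $L\ge1$ so that
\[
\Eb\xi_1^L\le-4\eps,\qquad\delta:=\frac{\expect{\xi_1;\xi_1>L}}{\pr{\xi_1\ge0}}\le\frac\eps4 .
\]
The event $G=\{\sum_{i\le n}\xi^L_i\le-3\eps n\}$ fails with exponentially small probability, and $\Sigma_n\le1+\log n$. By \eqref{small}, we may restrict attention to $G$. On $G$, at least $3\eps n/L$ increments are negative.

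Write $w=S_n\ge0$ and define
\begin{gather*}
\Lambda(z)=\frac1n\sum_{i\le n}\xi_i\ind\{L<\xi_i\le z\},\qquad\sigma=\min\{z:\Lambda(z)>\eps\},\\
M=\max\{1,(w\wedge n)/\sigma\},
\end{gather*}
with $\min\emptyset=\infty$. We claim that on $G$
\begin{equation}\label{determ}
\Sigma_n\le C\,(1+\Lambda(w)+\log M).
\end{equation}
To prove this, cover the event $\{0\le S_k\le w\}$ by four cases.

\emph{Case 1: one of $\xi_1,\dots,\xi_k$ exceeds $w$.} This has probability at most $kJ_n/n$. Pairing increments above $w$ with negative ones gives at least $cJ_n$ pairs. So Lemma \ref{anti} bounds $\Pb^\circ_n\{0\le S_k\le w\}$ by $C\sqrt{n/(kJ_n)}$. Use the first bound for $k\le n/J_n$ and the second for larger $k$. The contribution to $\Sigma_n$ is at most $C$.

\emph{Case 2: one of $\xi_1,\dots,\xi_k$ lies in $(k,w]$.} The contribution is at most
\[
\sum_k\frac1n\,\#\{i\le n:k<\xi_i\le w\}\le L+\Lambda(w).
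\]

\emph{Case 3: $\xi_1,\dots,\xi_k\le k\wedge w$ and $\Lambda(k\wedge w)\le2\eps$.} Then $S_k\le\sum_{i\le k}\eta_i$, where $\eta_i=\xi_i^L+\xi_i\ind\{L<\xi_i\le k\wedge w\}$. The average of $\eta_1,\dots,\eta_n$ is at most $-\eps$. Sampling without replacement has no larger variance than sampling with replacement, so Chebyshev's inequality bounds the contribution by
\[
\sum_k\frac1{\eps^2k^2}\Big(L^2+\frac1n\sum_{i\le n}\xi_i^2\ind\{L<\xi_i\le k\wedge w\}\Big)\le C(1+\Lambda(w)).
\]

\emph{Case 4: $\Lambda(k\wedge w)>2\eps$.} Then $L<\sigma\le k\wedge w$. The increments in $[\sigma,w]$ add up to more than $\eps n$, so there are at least $\eps n/w$ of them. Pair them with negative increments, and cover $[0,w]$ by at most $2w/\sigma$ intervals of length $\sigma$. Lemma \ref{anti} gives
\[
\Pb_n^\circ\{0\le S_k\le w\}\le C\sqrt{w^3/(\sigma^2k)} .
\]
The terms with $k>w^3/\sigma^2$ contribute at most $C$. Those with $\sigma\le k\le\min(n,w^3/\sigma^2)$ contribute at most $1+3\log M$. This proves \eqref{determ}.

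It remains to take expectations in \eqref{determ}. We use the inequality $p(n)\ge p(n-j)\,\pr{\xi_1\ge0}^j$. First,
\[
\expect{\Lambda(S_n);S_n\ge0}=\expect{\xi_n;\xi_n>L,\ S_{n-1}\ge0}\le\delta p(n).
\]
Next, suppose that $M\ge2j/\eps$ for an integer $j\ge1$. Then $j\sigma\le S_n$ and $j\sigma\le\eps n/2$. The increments in $(L,\sigma]$ add up to more than $\eps n$. So the sum of $\xi_{i_1}\cdots\xi_{i_j}$ over ordered $j$-tuples of distinct indices of such increments is at least $(\eps n-j\sigma)^j\ge(\eps n/2)^j$. Removing any such tuple leaves a non-negative sum. Therefore
\[
(\eps n/2)^j\,\pr{M\ge2j/\eps,\ S_n\ge0}\le n^j\,\expect{\xi_1;\xi_1>L}^j\,p(n-j)\le(\delta n)^jp(n).
\]
Thus $\pr{M\ge2j/\eps\mid S_n\ge0}\le2^{-j}$, and \eqref{goal} follows. \qed

\pf{Theorem \ref{general}} Apply Lemma \ref{sym} with $\phi=\ind_{[0,\infty)}$, first with $B=(0,\infty)$ and then with $B=(-\infty,0)$. Since
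\[
\pr{X_t\ge0\mid X_s<0}\le p(t-s)\le\pr{X_t\ge0\mid X_s>0},
\]
we get $p(t-s)\sim p(t)$ from \eqref{small}. This is locally uniform in $s$ by the uniform convergence theorem \cite[Theorem 1.2.1]{BGT}. The relation $\pr{X_t\ge y}\sim p(t)$ also follows from \eqref{small}. By \eqref{sandwich}, we may now replace $\pr{\tau_x>t}$ by $q_x(t)$ in the definition of $R_x$.

By \eqref{recursion}, $tq_x(t)=\int_0^t\psi_t(s)\,ds$, where $\psi_t(s)=\pr{D_s\le x,\ \widetilde X_{t-s}\ge D_s-x}$. Clearly
\[
q_x(s)\,p(t-s)\le\psi_t(s)\le q_x(s)\,\pr{X_{t-s}\ge-x}.
\]
So $\int_0^A\psi_t/p(t)\to\int_0^Aq_x$, and this tends to $\Eb\tau_x$ as $A\to\infty$. This completes (i). It also shows that $R_x(t)\to1$ if and only if
\begin{equation}\label{rest}
\lim_{A\to\infty}\limsup_{t\to\infty}\frac1{p(t)}\int_A^t\psi_t(s)\,ds=0 .
\end{equation}

Suppose that $\sum_kr_kr_{n-k}\le Cr_n$. Let $n=\lfloor t\rfloor$. Then $q_x(t)\le e^x\,\Eb\exp\{\min_{0\le k\le n}S_k\}$. By \eqref{spitzer}, this expectation is the coefficient of $z^n$ in $\exp\sum z^k\Eb e^{-S_k^-}/k$. Since $\Eb e^{-S_k^-}\le p(k)+\pi_1(k)\le Cp(k)$, \eqref{expb} shows that $R_x$ is bounded. Together with Lemma \ref{bounded}, this proves (iii).

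In particular, each of the two statements in (ii) implies that $R_x$ is bounded, so we may assume this. Then, for large integers $A$, we have $\psi_t(s)\asymp r_kp(n-k)$ uniformly for $A\le k\le n-2$ and $k\le s<k+1$. The range $s\ge n-1$ contributes $O(r_n)=o(p(n))$ to the integral. Hence \eqref{rest} is equivalent to
\[
\lim_{A\to\infty}\limsup_{n\to\infty}\frac1{p(n)}\sum_{k=A}^{n-1}r_kp(n-k)=0 .
\]
By (i), this is equivalent to $\sum_{k<n}r_kp(n-k)\sim p(n)\sum_kr_k$. Finally, $2\sum_{k<n}r_kp(n-k)=n\sum_{k<n}r_kr_{n-k}$, which gives (ii). \qed

\pf{Theorem \ref{heavy}} The lower bound in \eqref{ebound} is part of Theorem \ref{general}. We prove the rest in four steps.

\emph{Step 1: the formula \eqref{exact}.} By the Markov property,
\begin{equation}\label{green}
\theta\int_t^\infty H_\theta(s)\,ds=\expect{\Gamma_\theta(X_t);D_t\le x},\qquad
\Gamma_\theta(y)=\theta\,\Eb\int_0^{\tau_{x+y}}e^{-\theta(y+X_s)}\,ds .
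\end{equation}
Let $G_\theta(y)=\theta\,\Eb\int_0^\infty e^{-\theta(y+X_s)}\ind\{y+X_s\ge-x\}\,ds$. Then
\[
\Gamma_\theta(y)=G_\theta(y)-\Eb G_\theta(y+X_{\tau_{x+y}}),\qquad y+X_{\tau_{x+y}}\le-x .
\]
With $U$ as in Theorem \ref{renewal}, and up to a factor between $e^{-\theta h}$ and $1$, the function $G_\theta(y)$ equals
\[
\theta e^{\theta x}\sum_{j\ge0}e^{-\theta jh}\,U(jh-x-y).
\]
This sum is bounded in $y$, and tends to $\theta he^{\theta x}/(a(1-e^{-\theta h}))$ as $y\to\infty$. Its supremum over $y\le-x$ tends to $0$ as $\theta\to0$, because $U(z)\to0$ as $z\to\infty$. Thus each $\Gamma_\theta$ is bounded, and
\begin{equation}\label{gam}
\lim_{\theta\to0}\limsup_{y\to\infty}|\Gamma_\theta(y)-1/a|=0 .
\end{equation}

By Lemma \ref{local} and \eqref{green}, $q_x(t)\ge cQ(t)$ for large $t$. By Lemma \ref{ratio}(b), $u(t)/t=o(Q(t))$. So for every $y$,
\[
\pr{X_t\le y,\ D_t\le x}\le e^yH_1(t)=o(q_x(t)).
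\]
In other words, $X_t\to\infty$ in probability given $D_t\le x$.

As $\theta\to0$, we have $\theta c_\theta\to1$ and $\int_0^\infty H_\theta\to\Eb\tau_x$. Hence $W_\theta(s)\to\Eb\tau_x$ uniformly in $s$. Now let $t\to\infty$ and then $\theta\to0$ in \eqref{green}, using Lemma \ref{local} and \eqref{gam}. We obtain $q_x(t)\sim\Eb\tau_x\,Q(t)$. Since $Q(t+1)\sim Q(t)$, \eqref{sandwich} gives \eqref{exact}.

The relation $u(t-s)\sim u(t)$ is locally uniform in $s$. With $n=\lfloor t\rfloor$, it follows that
\[
R_x(t)\sim\frac{tQ(t)}{p(t)}\sim\frac a{r_n}\sum_{k\ge n}\frac{u(k)}k .
\]
It therefore remains to consider the random walk $\{S_n\}$ and to prove that $\limsup Q(n)/r_n\le e^\beta$. From now on $\tau_0$, $q_0$, $Q$ and $U$ refer to this walk. We know that $q_0(n)\asymp Q(n)$.

\emph{Step 2: cyclic shifts.} Let $K$ be the number of cyclic shifts of $(\xi_1,\dots,\xi_n)$ whose partial sums are all non-negative. Then $K=0$ if $S_n<0$. If $S_n\ge0$, then $K\ge1$, since we can start at a minimum of the path. For every event $B$ that is symmetric in $\xi_1,\dots,\xi_n$,
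\begin{equation}\label{cycle}
n\,\pr{\tau_0>n,\ B}=\expect{K;B}\ge\pr{S_n\ge0,\ B}.
\end{equation}
In particular, $r_n\le q_0(n)$. If the shift by $k$ is counted in $K$, then $S_j\ge S_k$ for $k\le j\le n$. Therefore
\[
\Eb K^2=n\,\expect{K;\tau_0>n}\le n\sum_{k=0}^{n-1}q_0(k)q_0(n-k)\le Cp(n).
\]
The last inequality follows from $\sum z^nq_0(n)=\exp\sum r_kz^k$, Lemma \ref{bounded}, and \eqref{expb} with $v=2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{contig}
\pr{\tau_0>n,\ B}\le Cr_n\,\pr{B\mid S_n\ge0}^{1/2}.
\end{equation}

\emph{Step 3: typical increments.} Fix $\eps\in(0,a/4)$ and $L$ with $\delta_L:=\expect{|\xi_1|;|\xi_1|>L}<\eps$. Call a finite list $(y_i)$ \emph{$l$-regular} if
\[
\Big|\sum y_i\ind\{|y_i|\le L\}+al\Big|\le\eps l\qquad\text{and}\qquad\sum|y_i|\ind\{|y_i|>L\}\le\eps l .
\]
The sum of such a list is within $2\eps l$ of $-al$. Joining an $n$-regular list to an $l$-regular list gives an $(n+l)$-regular list.

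Let $T'$ be the event that $S_n\ge L$ and the list of those $\xi_i$, $i\le n$, with $\xi_i\le S_n$ is $n$-regular. We have $\pr{0\le S_n<L}=o(p(n))$. On $\{S_n\ge L\}$ the list contains every increment with $|\xi_i|\le L$, so the first regularity condition fails with exponentially small probability. For the second condition, note that
\[
\expect{|\xi_n|;|\xi_n|>L,\ \xi_n\le S_n}=\delta_L\,p(n-1).
\]
Markov's inequality now gives $\limsup\pr{(T')^c\mid S_n\ge0}\le\delta_L/\eps$.

On $T'$ we have $J_n\ge1$ and $J_nS_n\le S_n+(a+2\eps)n$. Since $\eps$ is arbitrary and $\delta_L\to0$ as $L\to\infty$, \emph{condition \eqref{beta} always holds with $\beta=1$}.

Now let $\beta$ satisfy \eqref{beta}, and put $T=T'\cap\{(J_n-1)S_n\le(\beta+\eps)an\}$. This event is symmetric, and
\begin{equation}\label{typ}
\limsup_{n\to\infty}\pr{T^c\mid S_n\ge0}\le\delta_L/\eps .
\end{equation}
Let $\mathcal A$ be the event that $\xi_{n+1},\dots,\xi_{n+l}$ is $l$-regular for all $l\ge l_0$. Its probability does not depend on $n$, and tends to $1$ as $l_0\to\infty$ by the strong law of large numbers.

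Put $\beta'=(\beta+\eps)a/(a-2\eps)$, and take $l_0\ge2+2\beta'$. For $k=n+l$ with $l\ge l_0$, define $B_k$ to be the following event, which is symmetric in $\xi_1,\dots,\xi_k$: one can delete $j$ of these increments, where $1\le j\le1+\beta'n/l$, so that the remaining list is $k$-regular.

On $T\cap\mathcal A\cap\{S_k\ge0\}$ we have $S_n\ge(a-2\eps)l$, and so $J_n-1\le\beta'n/l$. Deleting the $J_n$ increments $\xi_i>S_n$, $i\le n$, shows that $B_k$ occurs.

Let $I=[0,h)$ and $Z=\#\{k>n:S_k\in I\}$. By Theorem \ref{renewal}, $\expect{Z^2\mid\xi_1,\dots,\xi_n}\le C$. Apply \eqref{cycle} at each time $k$, and then \eqref{contig}. This gives
\begin{align}
\sum_{k\ge n+l_0}\frac{\pr{S_k\in I,\ B_k^c}}k&\le\sum_{k\ge n+l_0}\pr{S_k\in I,\ \tau_0>k,\ B_k^c}\notag\\
&\le\expect{Z;\tau_0>n,\ T^c\cup\mathcal A^c}\notag\\
&\le CQ(n)\big(\pr{T^c\mid S_n\ge0}^{1/2}+\pr{\mathcal A^c}^{1/2}\big).\label{bad}
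\end{align}
Here $C$ does not depend on $\eps$, $L$ or $l_0$.

\emph{Step 4: the constant.} Fix an unordered collection $\xi_1,\dots,\xi_k$ for which $B_k$ holds and $S_k\ge0$. Mark $j$ entries as in the definition of $B_k$. Under $\Pb_k^\circ$, all marked entries fall among the first $n$ places with probability
\[
\prod_{i=0}^{j-1}\frac{n-i}{k-i}=\frac nk\prod_{i=1}^{j-1}\Big(1+\frac l{n-i}\Big)^{-1}\ge\frac nk\exp\Big\{-\frac{\beta'}{1-\beta'/l_0}\Big\}.
\]
Given this, the last $l$ increments are a sample without replacement from the $k-j\ge k/2$ unmarked entries. Over the unmarked entries, the average of $y\ind\{|y|\le L\}$ is at most $-3a/4$, and the average of $|y|\ind\{|y|>L\}$ is at most $2\eps$.

By Chebyshev's inequality, the sampled entries with $|y|\le L$ add up to less than $-al/2$, except with probability at most $16L^2/(a^2l)$. By Markov's inequality, the other sampled entries add up to less than $al/2$, except with probability at most $4\eps/a$. When both hold, $S_n>S_k\ge0$. Hence
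\begin{gather*}
\Pb^\circ_k\{S_n\ge0\}\ge\chi\,\frac nk,\qquad\text{where}\\
\chi=\Big(1-\frac{4\eps}a-\frac{16L^2}{a^2l_0}\Big)\exp\Big\{-\frac{\beta'}{1-\beta'/l_0}\Big\},
\end{gather*}
and $\chi>0$ for large $l_0$. Summing over $k$, we get
\[
n\chi\sum_{k\ge n+l_0}\frac{\pr{S_k\in I,\ B_k}}k\le\sum_{k\ge n}\pr{S_n\ge0,\ S_k\in I}=\expect{U(-S_n);S_n\ge0}.
\]
By Theorem \ref{general}(i), $S_n\to\infty$ in probability given $S_n\ge0$. So Theorem \ref{renewal} shows that the right-hand side is equivalent to $hp(n)/a$. Also, $\sum_{k\ge n+l_0}\pr{S_k\in I}/k\sim hQ(n)/a$. Using \eqref{typ} and \eqref{bad}, we conclude that
\[
\liminf_{n\to\infty}\frac{r_n}{Q(n)}\ge\chi\,\big(1-C(\delta_L/\eps)^{1/2}-C\,\pr{\mathcal A^c}^{1/2}\big).
\]
Let $l_0\to\infty$, then $L\to\infty$, and then $\eps\to0$. The right-hand side tends to $e^{-\beta}$. \qed

\section{Known results on L\'evy processes and random walks}

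If $X$ is a L\'evy process and $X_1$ takes both signs, then so does $X_s$ for every $s>0$. If $X_1$ is lattice with maximal span $h$, then $X$ is a compound Poisson process on $h\mathbb Z$ plus a linear drift. See \cite[Section 24]{Sato} for both facts.

\begin{thm}[{\cite{Spitzer}, \cite[Section 45]{Sato}}]
For $v,\theta\ge0$ let $g(t)=\Eb e^{-vD_t-\theta(X_t+D_t)}$ and $f(t)=\Eb e^{-vX_t^--\theta X_t^+}$. For a random walk and $|z|<1$,
\begin{equation}\label{spitzer}
\sum_{n\ge0}z^ng(n)=\exp\sum_{n\ge1}\frac{z^n}nf(n).
\end{equation}
For a L\'evy process and $q>0$,
\[
q\int_0^\infty e^{-qt}g(t)\,dt=\exp\int_0^\infty e^{-qt}\,\frac{f(t)-1}t\,dt .
\]
\end{thm}

Taking $\theta=0$ and $v\to\infty$ in \eqref{spitzer} gives $\sum z^nq_0(n)=\exp\sum r_nz^n$. Differentiating in $z$ or $q$ gives $tg(t)=\int_0^tg(s)f(t-s)\,ds$. In continuous time this holds for every $t$, because both sides are continuous. By uniqueness of Laplace transforms, for non-negative measurable $\phi$,
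\begin{equation}\label{recursion}
t\,\Eb\phi(D_t,X_t)=\int_0^t\Eb\phi\big(D_s+\widetilde X^-_{t-s},\,X_s+\widetilde X_{t-s}\big)\,ds .
\end{equation}

\begin{thm}[{Renewal theorem, \cite[Sections VI.10 and XI.9]{Feller}}]\label{renewal}
Let $\Eb X_1=-a\in(-\infty,0)$, and let $U(z)=\int_0^\infty\pr{z\le X_s<z+h}\,ds$. Then $U$ is bounded, $U(z)\to h/a$ as $z\to-\infty$, and $U(z)\to0$ as $z\to\infty$. For a random walk, the number of visits to $[z,z+h)$ has a second moment that is bounded in $z$.
\end{thm}

If the walk is arithmetic, then $h$ is a multiple of its arithmetic span, so the statement covers that case too. The claim about second moments follows from the boundedness of $U$ and the Markov property. The L\'evy case follows by observing $X$ at the points of an independent unit-rate Poisson process.

\begin{thm}[\cite{Erickson}]\label{erickson}
If $\Eb|\xi_1|=\infty$ and
\[
\int_{(0,\infty)}\frac{z}{\int_0^z\pr{\xi_1<-y}\,dy}\,F(dz)<\infty,
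\]
then $S_n\to-\infty$ a.s.
\end{thm}

\end{document}
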